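\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\adeg}{\mathrm{adeg}}
\newcommand{\cdeg}{\mathrm{cdeg}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title[]{Ahlfors' lemma and hyperbolicity of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Given a smooth complex projective variety $X$, a theorem of Garcia-Fritz and Pasten says that its $n$-th symmetric power is (Brody) hyperbolic as soon as $2(n-1)$ is less than a certain measure of positivity of $\Omega^1_X$. We give a short elementary proof of this theorem and of the vanishing theorem for algebroid maps on which it rests. No Nevanlinna theory is used: the argument consists of applying the second derivative test to one explicit function on $\C$. An example shows that the number $2(n-1)$ cannot be lowered.
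\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hyperbolicity and symmetric powers} The purpose of this note is to give an elementary proof of the criterion of Garcia-Fritz and Pasten \cite{GFP} for the hyperbolicity of the symmetric powers of a projective variety. Part of the interest of such criteria is arithmetic: through Lang's conjecture \cite{Lang}, they predict finiteness of algebraic points of bounded degree.

Cadorel, Campana, and Rousseau \cite{CCR} began the systematic study of the problem, working with jet differentials on the symmetric power. Garcia-Fritz and Pasten obtained a better numerical condition, in the case of symmetric differentials, from the Nevanlinna theory of multivalued maps to the variety itself. We keep the multivalued maps, but we replace Nevanlinna theory by a pointwise computation. Let us first recall the definitions from \cite{GFP} that are needed for the statements.

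\subsection{Some notation} Throughout, $X$ is a smooth complex projective variety of positive dimension and $\Acal$ is a very ample line sheaf on $X$. We write $X^{(n)}=X^n/S_n$. A variety is \emph{hyperbolic} if it receives no non-constant holomorphic map from $\C$, and the \emph{hyperbolicity level} $h(X)$ is the supremum of the integers $n\ge 0$ for which $X^{(n)}$ is hyperbolic.

Let $p\colon P=\Proj_X\Omega^1_X\to X$ be the bundle of tangent lines. The invariant $\sigma(X,\Acal)$ is the supremum of $a/m$ over the integers $a\ge 0$, $m\ge 1$ for which $(p^*\Acal^\vee)^{\otimes a}\otimes\Ocal_P(m)$ is globally generated; it is $0$ if there are no such integers. The space of global sections of this line sheaf is
$$
W_{a,m}=H^0\left(X,(\Acal^\vee)^{\otimes a}\otimes S^m\Omega^1_X\right).
$$
An element $\omega\in W_{a,m}$ assigns to each tangent vector $\xi$ at a point $x$ an element $\omega(\xi)$ of the fibre of $(\Acal^\vee)^{\otimes a}$ at $x$, homogeneous of degree $m$ in $\xi$. Global generation means that for each $\xi\ne 0$ there is $\omega\in W_{a,m}$ with $\omega(\xi)\neq 0$.

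\subsection{Algebroid functions} An \emph{algebroid map} $(B,f,\pi)$ to $X$ consists of a connected Riemann surface $B$, a holomorphic map $f\colon B\to X$, and a proper non-constant holomorphic map $\pi\colon B\to\C$. Thus $\pi$ is a surjective ramified covering of finite degree, and this degree is the \emph{covering degree} $\cdeg(f)$. The \emph{algebroid degree} $\adeg(f)$ is the cardinality of $f(\pi^{-1}(z))$ for very general $z$, that is, for $z$ outside a countable subset of $\C$.

\subsection{Main results} The following are Theorems 1.5, 1.6, and 1.7 of \cite{GFP}. We prove all three under their original hypotheses.

\begin{theorem}[Vanishing]\label{ThmVanishing} Let $a,m\ge 1$ and let $(B,f,\pi)$ be an algebroid map to $X$ whose algebroid degree $d$ satisfies $2(d-1)<a/m$. Then $f^*\omega=0$ for all $\omega\in W_{a,m}$.
\end{theorem}

\begin{theorem}[Algebroid maps of small degree]\label{ThmAlg} If $n\ge 1$ and $2(n-1)<\sigma(X,\Acal)$, then there is no non-constant algebroid map to $X$ of algebroid degree at most $n$.
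\end{theorem}

\begin{theorem}[Hyperbolicity of symmetric powers]\label{ThmSymm} If $n\ge 1$ and $2(n-1)<\sigma(X,\Acal)$, then $X^{(n)}$ is hyperbolic. Consequently, $h(X)\ge\sigma(X,\Acal)/2$.
\end{theorem}

The only earlier proof that we know is the one in \cite{GFP}; the related criterion in \cite{CCR} has $2n(n-1)$ in place of $2(n-1)$. The proof in \cite{GFP} quotes two theorems of Nevanlinna theory. McQuillan's tautological inequality \cite{McQuillan}, in its version for ramified coverings \cite{Vojta}, bounds the ramification counting function of $\pi$ from below when $f^*\omega\ne 0$, with a separate argument when $f$ is algebraic. Ullrich's theorem \cite{Ullrich}, extended from $\Pro^1$ to $\Pro^N$ by a projection and a blow-up, bounds the same function from above.

We use neither bound, and we perform no integration. If $f_1,\dots,f_d$ are the local branches of $f$ and $\delta$ is the chordal distance, we consider the single-valued function
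$$
u=\left(\prod_{i}|\omega(f_i')|^{1/m}\prod_{i\ne j}\delta(f_i,f_j)^s\right)^{1/d}
$$
with $s$ slightly larger than $1$. At a ramification point the derivatives may become infinite, but the branches come together fast enough for $u$ to tend to $0$. Where $u>0$, expanding the logarithm gives $\Delta\log u\ge cu^2$ with $c>0$. Ahlfors' maximum argument, which we reproduce, then forces $u=0$. Besides calculus and one-variable function theory, we only need textbook facts on analytic curves, which serve to pass between the different descriptions of a multivalued map.

The ingredients have classical sources. The maximum argument is from \cite{Ahlfors}, and for $d=1$ our proof is the familiar curvature proof of vanishing for entire curves; see \cite{Kobayashi, GG, Demailly}. The product of the distances is a projective form of the discriminant, which also accounts for the number $2(d-1)$ in Ullrich's theorem and in its arithmetic analogue \cite{Silverman}. The idea of using the twist by $\Acal$ to compensate for ramification is already present in \cite{CCR} and \cite{GFP}, and \cite{CCR} also applies metric methods to symmetric powers of ball quotients. What we add is the function $u$, which carries out this compensation pointwise.

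\subsection{An application} Theorem \ref{ThmSymm} determines the hyperbolicity level of certain curves covering an elliptic curve. These curves show that its numerical condition is optimal for every $n\ge 2$.

\begin{proposition}\label{PropSharp} Let $n\ge 2$ and $\tau<2(n-1)$. There are a smooth projective curve $C$ and a very ample line sheaf $\Acal$ on $C$ with $\sigma(C,\Acal)>\tau$ and $h(C)=n-1$.
\end{proposition}

\section{Ahlfors' lemma and a ramification bound}

\subsection{Basic notation} We embed $X$ in $\Pro^N$ so that $\Acal=\Ocal_{\Pro^N}(1)|_X$. Let $|\cdot|$ denote the standard hermitian norms on $\C^{N+1}$ and $\bigwedge^2\C^{N+1}$, so that $|v\wedge w|^2=|v|^2|w|^2-|\langle v,w\rangle|^2$. The fibre of $\Acal^\vee$ at $[v]$ is the line $\C v$, and we give $(\Acal^\vee)^{\otimes a}$ the norm with $|v^{\otimes a}|=|v|^a$.

The chordal distance between two points, and the Fubini--Study length of the derivative of a holomorphic map $g$ from a disc to $X$, are
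$$
\delta([v],[w])=\frac{|v\wedge w|}{|v|\,|w|}\le 1\qquad\mbox{and}\qquad \|g'\|=\frac{|G\wedge G'|}{|G|^2},
$$
where $G$ is any local holomorphic lift of $g$ to $\C^{N+1}\smallsetminus\{0\}$. Let $\Delta=4\,\partial^2/\partial z\,\partial\bar z$. For any nowhere vanishing holomorphic map $G$ from a disc to a hermitian vector space, differentiation gives
\begin{equation}\label{EqnLaplace}
\Delta\log|G|=2\,\frac{|G|^2|G'|^2-|\langle G',G\rangle|^2}{|G|^4}\ge 0.
\end{equation}
In particular, $\Delta\log|G|=2\|g'\|^2$ when $G$ is a lift of $g$.

\subsection{Ahlfors' lemma} We need the following case of the lemma in \cite{Ahlfors}.

\begin{lemma}[Ahlfors]\label{LemmaAhlfors} Let $c>0$ and let $u\colon\C\to[0,\infty)$ be continuous. Suppose that on the open set where $u>0$, the function $u$ is smooth and $\Delta\log u\ge cu^2$. Then $u$ is identically zero.
\end{lemma}
\begin{proof} Otherwise, after a translation, $u(0)>0$. For $R>0$, the function $v(z)=(R^2-|z|^2)u(z)$ on the disc $|z|\le R$ attains a positive maximum at an interior point $w$. By the second derivative test,
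$$
0\ge(\Delta\log v)(w)\ge c\,u(w)^2-\frac{4R^2}{(R^2-|w|^2)^2}.
$$
Hence $R^2u(0)=v(0)\le v(w)\le 2R/\sqrt{c}$, which is false for large $R$.
\end{proof}

\subsection{The ramification bound}\label{SecRam} Let $(B,f,\pi)$ be an algebroid map to $X$ with $\deg\pi=d$. The set $S\subseteq\C$ of critical values of $\pi$ is closed and discrete, as $\pi$ is proper. On a disc disjoint from $S$, composing $f$ with the $d$ sections of $\pi$ gives holomorphic maps $f_1,\dots,f_d$ to $X$, the \emph{branches} of $f$. An expression which is symmetric in the branches defines a function on $\C\smallsetminus S$. Sums and products indexed by $i\ne j$ run over ordered pairs.

\begin{lemma}[Ramification bound]\label{LemmaRam} If $s>1$ and $z_0\in S$, then
$$
\prod_i\|f_i'(z)\|\prod_{i\ne j}\delta(f_i(z),f_j(z))^s\longrightarrow 0\qquad\mbox{as }z\to z_0.
$$
\end{lemma}
\begin{proof} The preimage under $\pi$ of a small disc around $z_0$ is a finite disjoint union of coordinate discs, on each of which $\pi(t)=z_0+t^e$ for some $e\ge 1$. For $z\ne z_0$ near $z_0$, each index $i$ corresponds to a point $t$ in one of these discs, with $t^e=z-z_0$ and $f_i(z)=f(t)$. By the chain rule,
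$$
\|f_i'(z)\|=\frac{\|\dd f/\dd t\|}{e|t|^{e-1}}=O\left(|t|^{-(e-1)}\right).
$$
The $e-1$ points $\zeta t$ with $\zeta^e=1$ and $\zeta\ne 1$ also lie above $z$. For each of them $\delta(f(t),f(\zeta t))=O(|t|)$, because $F(t)\wedge F(\zeta t)$ vanishes at $t=0$ for a local lift $F$ of $f$. Bounding the remaining distances by $1$, we get
$$
\|f_i'(z)\|\prod_{j\,:\,j\ne i}\delta(f_i(z),f_j(z))^s=O\left(|t|^{(s-1)(e-1)}\right).
$$
So these $d$ quantities are bounded as $z\to z_0$, and those with $e\ge 2$ tend to $0$. At least one of the discs has $e\ge 2$, since $z_0\in S$. Multiplying over $i$ gives the result.
\end{proof}

\section{Proof of the main results}

\subsection{Graphs} We recall three standard facts; see \cite{GR}. A closed analytic subset of $\C\times X$ has at most countably many irreducible components. The image of a connected Riemann surface under a proper non-constant holomorphic map to $\C\times X$ is an irreducible closed analytic curve. Finally, such a curve $\Gamma$ has a normalization: a proper surjective holomorphic map $C\to\Gamma$ from a connected Riemann surface, which is an isomorphism over the complement of a discrete set, and through which every non-constant holomorphic map from a connected Riemann surface to $\Gamma$ factors.

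\begin{lemma}\label{LemmaGraph} Let $\Gamma\subseteq\C\times X$ be an irreducible closed analytic curve not contained in a fibre $\{z\}\times X$, and let $(\nu,g)\colon C\to\Gamma$ be its normalization. Then $(C,g,\nu)$ is an algebroid map, and both $\cdeg(g)$ and $\adeg(g)$ equal the number of points of $\Gamma$ above a very general $z\in\C$.
\end{lemma}
\begin{proof} The map $\nu$ is non-constant, and it is proper because $X$ is compact. For all but countably many $z$, the fibre $\nu^{-1}(z)$ has $\deg\nu$ points and maps bijectively onto the fibre of $\Gamma$ above $z$.
\end{proof}

\subsection{Vanishing} We now come to the main computation.

\begin{proof}[Proof of Theorem \ref{ThmVanishing}] The map $(\pi,f)\colon B\to\C\times X$ is proper, so it factors through the normalization $(\nu,g)$ of its image, and it suffices to show that $g^*\omega=0$. By Lemma \ref{LemmaGraph} we may therefore assume $\cdeg(f)=\adeg(f)=d$. The unit tangent bundle of $X$ is compact, so after multiplying $\omega$ by a positive constant we may also assume
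\begin{equation}\label{EqnNorm}
|\omega(\xi)|^{1/m}\le\|\xi\|\qquad\mbox{for every tangent vector $\xi$ of $X$.}
\end{equation}

Since $2(d-1)<a/m$, we can choose $s>1$ with
$$
\epsilon:=\frac{a}{m}-2s(d-1)>0.
$$
With the notation of Section \ref{SecRam}, define $u\colon\C\to[0,\infty)$ by $u=0$ on $S$ and
$$
u^d=\prod_i|\omega(f_i')|^{1/m}\prod_{i\ne j}\delta(f_i,f_j)^s\qquad\mbox{on }\C\smallsetminus S.
$$
By \eqref{EqnNorm} and Lemma \ref{LemmaRam}, $u$ is continuous.

On a small disc in $\C\smallsetminus S$ choose holomorphic lifts $F_i$ of the branches $f_i$, and write $\omega(f_i')=\phi_iF_i^{\otimes a}$ with $\phi_i$ a holomorphic function. Thus $|\omega(f_i')|=|\phi_i|\,|F_i|^a$. Near a point where $u>0$, none of the $\phi_i$ or the $F_i\wedge F_j$ with $i\ne j$ vanishes, so $u$ is smooth there. As each index belongs to $2(d-1)$ ordered pairs,
$$
d\cdot\log u=\frac1m\sum_i\log|\phi_i|+s\sum_{i\ne j}\log|F_i\wedge F_j|+\epsilon\sum_i\log|F_i|.
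$$
By \eqref{EqnLaplace}, the first two sums have non-negative Laplacian, and $\Delta\log|F_i|=2\|f_i'\|^2$. Hence
$$
\Delta\log u\ \ge\ \frac{2\epsilon}{d}\sum_i\|f_i'\|^2\ \ge\ 2\epsilon\prod_i\|f_i'\|^{2/d}\ \ge\ 2\epsilon\,u^2,
$$
where the second step is the inequality of arithmetic and geometric means, and the third uses \eqref{EqnNorm} and $\delta\le 1$. Lemma \ref{LemmaAhlfors} now shows that $u$ is identically zero.

Since $\adeg(f)=d$, there is a small disc in $\C\smallsetminus S$ at each point of which the $d$ branches take distinct values. On this disc $u=0$ means that $\phi_1\cdots\phi_d=0$, so some $\phi_i$ vanishes identically. Then $f^*\omega$ vanishes on a non-empty open subset of the connected surface $B$, and therefore on all of $B$.
\end{proof}

\subsection{Hyperbolicity} The remaining two theorems are formal consequences, much as in \cite{GFP}.

\begin{proof}[Proof of Theorem \ref{ThmAlg}] Choose $a,m\ge 1$ with $a/m>2(n-1)$ and $(p^*\Acal^\vee)^{\otimes a}\otimes\Ocal_P(m)$ globally generated. Suppose that $(B,f,\pi)$ is non-constant with $\adeg(f)\le n$. The image of $\dd f$ contains a tangent vector $\xi\ne 0$, and some $\omega\in W_{a,m}$ has $\omega(\xi)\ne 0$. Then $f^*\omega\ne 0$, contrary to Theorem \ref{ThmVanishing}.
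\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmSymm}] Let $\varphi\colon\C\to X^{(n)}$ be holomorphic. We view the points of $X^{(n)}$ as multisets and put
$$
Z=\{(z,x)\in\C\times X : x\in\varphi(z)\}.
$$
The incidence relation in $X^{(n)}\times X$ is Zariski closed, being the image of $X^n$ under the morphism $(x_1,\dots,x_n)\mapsto(\{x_1,\dots,x_n\},x_1)$. So $Z$ is a closed analytic set, with at most $n$ points above each $z\in\C$. Each of its irreducible components is thus a point or a curve as in Lemma \ref{LemmaGraph}, whose normalization is an algebroid map of algebroid degree at most $n$. By Theorem \ref{ThmAlg}, every component projects to a single point of $X$. Hence the projection of $Z$ to $X$ is countable, and so is $\varphi(\C)$. This forces $\varphi$ to be constant, and $X^{(n)}$ is hyperbolic.

Finally, if we had $h(X)<\sigma(X,\Acal)/2$, then $n=h(X)+1$ would satisfy $2(n-1)<\sigma(X,\Acal)$ and $X^{(n)}$ would be hyperbolic, contrary to the definition of $h(X)$.
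\end{proof}

\section{An application}

We use curves in a product, which are the classical extremal examples for the Castelnuovo--Severi inequality.

\begin{proof}[Proof of Proposition \ref{PropSharp}] Let $E$ be an elliptic curve, and let $D_1$ and $D_2$ be fibres of the projections of $E\times\Pro^1$ to $E$ and to $\Pro^1$ respectively. For $k\ge 3$ the divisor $kD_1+nD_2$ is very ample, so by Bertini's theorem its linear system contains a smooth connected curve $C$. Let $\Acal$ be the restriction to $C$ of the very ample sheaf $\Ocal(3D_1+D_2)$; it has degree $k+3n$. The canonical class of $E\times\Pro^1$ is $-2D_2$, so adjunction gives $\deg K_C=2k(n-1)$.

On a curve, a globally generated line sheaf has non-negative degree, and a line sheaf of positive degree has a globally generated power. Therefore
$$
\sigma(C,\Acal)=\frac{\deg K_C}{\deg\Acal}=2(n-1)\cdot\frac{k}{k+3n}.
$$
For large $k$ this exceeds both $\tau$ and $2(n-2)$, and Theorem \ref{ThmSymm} gives $h(C)\ge n-1$. On the other hand, the projection $C\to E$ has degree $n$, so its fibres define a non-constant morphism $E\to C^{(n)}$. Adding fixed points of $C$ gives a non-constant morphism $E\to C^{(r)}$ for every $r\ge n$. Since $E$ is covered by $\C$, we conclude that $h(C)=n-1$.
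\end{proof}

\end{document}
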